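\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Wehrfritz's problem on regular Sylow subgroups]
{An asymptotic solution of Wehrfritz's problem on regular Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wehrfritz asked when a Sylow $p$-subgroup of
$\mathrm{GL}_n(\Z/p^m\Z)$ is regular. We show that the largest
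such $n$ lies between $p/m-1$ and $p/m+m$, which solves the
problem asymptotically for every $m$. We give the complete
answer for $m=3$, and for $m=4$ and odd $n$. The asymptotic
result extends to symplectic and orthogonal groups.
\end{abstract}
\maketitle

\section{Introduction, background and statement of the results}\label{s1}

Let $p$ be a prime and $m,n$ positive integers. Denote by $P_n(m)$
the group of all $n\times n$ matrices over $\Z/p^m\Z$ which are upper
unitriangular modulo $p$. This is a Sylow $p$-subgroup of
$\mathrm{GL}_n(\Z/p^m\Z)$. A finite $p$-group is called
{\em regular} if, for any two of its elements $g$ and $h$, the element
$(gh)^{-p}g^ph^p$ is a product of $p$-th powers of elements from the derived
subgroup of $\langle g,h\rangle$. This notion is due to P.~Hall \cite{Ha}.

In 1982 Wehrfritz asked which of the groups $P_n(m)$ are regular,
see \cite[Problem~8.3]{KN}. Two sufficient conditions are known:
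$p\geq mn$, which follows from Merzlyakov's description
of the central series in \cite{Me}, and $p>n^2$, see \cite{Ko2}.
The first condition is also necessary for $m=1$, see \cite{Ya}, and
for $m=2$, see \cite{Ko1}. For $p>2n$ irregularity is harder to detect,
since then $P_n(m)$ satisfies several standard necessary conditions for
regularity, see \cite{Ko3}. The best result in this range is due to
Kolesnikov and Leontiev \cite{KL}: the group $P_n(m)$ is irregular if
$m\geq 3$, $p\equiv 1\pmod 3$ and $p\leq 3n-2$.

Regularity of $P_n(m)$ is preserved when $n$ or $m$ decreases. Hence
the problem is to find the {\em critical degree} $\nu(p,m)$, that is,
the largest $n$ for which $P_n(m)$ is regular. For fixed $m\geq 4$ and
large $p$, the above results locate $\nu(p,m)$ only between
about $p/m$ and, at best, $p/3$. In this paper we show that
the lower bound is asymptotically correct for every $m$.

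\begin{theorem}\label{tmain}
If $p\leq m(n-m)$, then $P_n(m)$ is irregular. Consequently,
for all $p$ and $m$ we have
\begin{displaymath}
\frac{p}{m}-1<\nu(p,m)<\frac{p}{m}+m.
\end{displaymath}
\end{theorem}

Thus, for any $p$, at most $m$ possible values of $\nu(p,m)$ are left,
and $\nu(p,m)\sim p/m$ whenever $p\to\infty$ and $m=o(\sqrt{p})$.
The proof uses a metabelian group of block triangular matrices. Its
irregularity comes from an estimate for the conductor of a certain
commutative $p$-adic order.

For small $m$ we obtain exact answers. They show that, starting from
$m=3$, the condition $p\geq mn$ is no longer necessary, even if $p$
is much smaller than $n^2$.

\begin{theorem}\label{tsmall}
Let $n\geq 2$.
\begin{enumerate}[$($a$)$]
\item\label{tsmall.1} If $m\geq 3$ and $p\geq mn-1$, then $P_n(m)$ is regular.
\item\label{tsmall.2} The group $P_n(3)$ is regular if and only if $p\geq 3n-1$.
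\item\label{tsmall.3} For odd $n$, the group $P_n(4)$ is regular if and
only if $p\geq 4n-1$.
\end{enumerate}
\end{theorem}

Claim \eqref{tsmall.1} is reduced to combinatorics of words, namely, to a
modular version of the theorem of Duchamp and Thibon \cite{DT} on the
support of the free Lie algebra.

Finally, we consider the analogue of Wehrfritz's problem for symplectic and
orthogonal groups, studied by Kolesnikov and Maltsev in \cite{KM},
and show that the critical degree is again $p/m+O(m)$.

We do not solve Wehrfritz's problem for all triples $(p,m,n)$.
For $m\geq 5$, and for $m=4$ and $p\equiv\pm3\pmod 8$, our results do not
in general give the exact value of $\nu(p,m)$. When $m$ is of order
$\sqrt{p}$ or larger, they determine it only up to a factor of about two.

Section~\ref{s2} contains the preliminaries on regular groups and on
the standard filtration of $P_n(m)$. Theorem~\ref{tmain} is proved in
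Section~\ref{s3} and Theorem~\ref{tsmall} in Section~\ref{s4}.
Section~\ref{s5} deals with symplectic and orthogonal groups.

\section{Sylow subgroups over residue rings}\label{s2}

We write $\Z_p$ for the ring of $p$-adic integers, $\mathrm{val}$
for its valuation, $\M_n$ for the algebra of $n\times n$ matrices
over $\Z_p$, and $E_{i,j}$ for the matrix units. Square brackets
always denote the ring commutator.

\subsection{Regular $p$-groups}\label{s2.1}

For a group $H$, let $H'$ be the derived subgroup, $\gamma_i(H)$
the terms of the lower central series, and $\mho(H)$ the subgroup
generated by all $p$-th powers. Subgroups and quotients of regular groups
are regular, $p$-groups of class less than $p$ are regular, and regular
$2$-groups are abelian, see \cite[III.10]{Hu}. For $n'\leq n$ and $m'\leq m$
the group $P_{n'}(m')$ is a subquotient of $P_n(m)$, which gives the
monotonicity mentioned in Section~\ref{s1}.

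By the Hall--Petrescu formula \cite[III.9.4]{Hu}, in the free group $\Phi$
on $g$ and $h$ there are elements $c_i\in\gamma_i(\Phi)$ such that
\begin{equation}\label{eqHP}
g^ph^p=(gh)^p\,c_2^{\binom{p}{2}}\cdots c_{p-1}^{\binom{p}{p-1}}\,c_p.
\end{equation}
Hence a finite $p$-group is regular if and only if
\begin{equation}\label{eqreg}
c_p(g,h)\in\mho(\langle g,h\rangle')
\end{equation}
for all its elements $g$ and $h$.

\subsection{The standard filtration}\label{s2.2}

For $d\geq 0$ set
\begin{displaymath}
J_d:=\{z\in\M_n:\ n\,\mathrm{val}(z_{i,j})+j-i\geq d\text{ for all }i,j\}.
\end{displaymath}
Then $J_dJ_{d'}\subset J_{d+d'}$ and $pJ_d=J_{d+n}$. The set
$1+J_1$ is a group, and $P_n(m)$ is its image modulo $p^m$.
For $x\in J_d$ and $y\in J_{d'}$, where $d,d'\geq 1$, we have
\begin{equation}\label{eqcomm}
(1+x)(1+y)(1+x)^{-1}(1+y)^{-1}\equiv 1+[x,y]\pmod{J_{d+d'+1}}.
\end{equation}
Since $J_{mn}\subset p^m\M_n$, the class of $P_n(m)$ is at most $mn-1$.
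Therefore
\begin{equation}\label{eqclass}
P_n(m)\text{ is regular whenever }p\geq mn.
\end{equation}

The following description of the leading term of $c_p$ is classical.

\begin{lemma}\label{lemcp}
For $x,y\in J_1$ we have
\begin{displaymath}
c_p(1+x,1+y)\equiv 1+x^p+y^p-(x+y)^p\pmod{J_{p+1}}.
\end{displaymath}
\end{lemma}

\begin{proof}
Put $g=1+X$ and $h=1+Y$ in the ring of integral power series in
noncommuting variables $X$ and $Y$. Then $c_i-1$ has no terms of
degree less than $i$. Reduce \eqref{eqHP} modulo $p$ and
modulo terms of degree greater than $p$. As $(1+z)^p\equiv 1+z^p$
modulo $p$, the factors involving $c_2,\dots,c_{p-1}$ become trivial,
and we get $c_p\equiv 1+X^p+Y^p-(X+Y)^p$. So the difference of
the two sides consists of terms of degree greater than $p$ and of terms of
degree $p$ with coefficients divisible by $p$. The substitution $X=x$, $Y=y$
sends all these terms to $J_{p+1}$.
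\end{proof}

\section{The asymptotic answer}\label{s3}

\subsection{Some commutative algebra}\label{s3.1}

Fix positive integers $a$ and $b$ such that $p\nmid a$ or $b=1$.
Let $\cO$ be the ring of integers in a totally ramified extension of
$\Q_p$ of degree $a$, and $u$ a uniformizer of $\cO$. Then
$\cO=\Z_p[u]$, and the minimal polynomial $F(T)=\sum_i F_iT^i$
of $u$ is Eisenstein of degree $a$. Set
\begin{displaymath}
R:=\cO[v]/(v^b),\qquad w:=(1+u)(1+v)-1,\qquad A:=\Z_p[w]\subset R.
\end{displaymath}
The key point is that the exponent of the group $R/A$ is bounded
independently of $a$.

\begin{lemma}\label{lemcond}
\begin{enumerate}[$($a$)$]
\item\label{lemcond.1} The map $T\mapsto w$ induces an isomorphism
from $\Z_p[T]/(F^b)$ to $A$.
\item\label{lemcond.2} We have $p^{b-1}R\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b=1$ we have $A=R=\cO$, so we may assume that $p\nmid a$. In
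$R\otimes\Q_p$ consider the element $z:=(1+u)v/u$ and the ring
\begin{displaymath}
\tilde{R}:=\cO[z]=\cO\oplus\cO z\oplus\dots\oplus\cO z^{b-1}.
\end{displaymath}
Then $z^b=0$, $R\subset\tilde{R}$ and $w=u(1+z)$. Hence
\begin{displaymath}
F(w)=\sum_{i=0}^a F_iu^i(1+z)^i.
\end{displaymath}
Here $F_iu^i\in pu\cO$ for $0<i<a$, while $F_au^a=u^a\in p\,\cO^{\times}$.
Expand the right hand side in powers of $z$. The constant term is $F(u)=0$,
all coefficients belong to $p\cO$, and the coefficient of $z$ is congruent to
$au^a$ modulo $pu\cO$. As $p\nmid a$, the element $\eta:=F(w)/p$ lies in
$\tilde{R}$ and satisfies $\eta\equiv\varepsilon z$ modulo $z^2\tilde{R}$ for
some $\varepsilon\in\cO^{\times}$. It follows that
\begin{displaymath}
w^i\eta^k\equiv u^i\varepsilon^kz^k\pmod{z^{k+1}\tilde{R}}.
\end{displaymath}
Therefore the elements
\begin{displaymath}
w^i\eta^k=p^{-k}w^iF(w)^k,\qquad 0\leq i<a,\quad 0\leq k<b,
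\end{displaymath}
form a $\Z_p$-basis of $\tilde{R}$. This gives
$p^{b-1}\tilde{R}\subset A$ and hence claim \eqref{lemcond.2}.
Claim \eqref{lemcond.1} follows from the linear independence of these
elements and the equality $F(w)^b=0$.
\end{proof}

\begin{proposition}\label{propirr}
Assume that $b\leq m$ and $ab\geq p$. Let $G$ be a finite $p$-group,
$g\in G$, and $K$ a subgroup normalized by $g$. Assume that there is a
surjective homomorphism from $K$ to the additive group $R/p^mR$ which
transforms $k\mapsto gkg^{-1}$ into multiplication by $1+w$.
Then $G$ is irregular.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemcond}\eqref{lemcond.2}, we have $p^mR\subset pA$.
Hence $A/pA$ is a subquotient of the $A$-module $R/p^mR$. By
Lemma~\ref{lemcond}\eqref{lemcond.1}, we have
$A/pA\cong\F_p[T]/(T^{ab})$, and this maps onto $\F_p[T]/(T^p)$.
Passing to a subquotient of $\langle g,K\rangle$, we may thus assume
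that $K$ is the additive group $\F_p[T]/(T^p)$, on which $g$ acts as $1+T$.

Now we argue as for the wreath product of two groups of order $p$.
Let $h\in K$ correspond to $1\in\F_p[T]/(T^p)$. Then $h^p$ is trivial.
The group $\langle g,h\rangle'$ lies in $K$, so
$\mho(\langle g,h\rangle')$ is trivial as well. Regularity would therefore
give $(hg)^p=g^p$. However, $(hg)^pg^{-p}$ is the element
\begin{displaymath}
1+(1+T)+\dots+(1+T)^{p-1}=T^{p-1}
\end{displaymath}
of $K$, which is nonzero.
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}}\label{s3.2}

Put $b:=m$ and $a:=\lceil p/m\rceil$. If $b>1$, then $a<p$, so the
assumption of Subsection~\ref{s3.1} holds. The inequality
$p\leq m(n-m)$ means that $n\geq a+b$. Hence it suffices to show that
$P_{a+b}(m)$ is irregular.

Take $\cO=\Z_p[u]/(u^a-p)$ and set
\begin{displaymath}
g_1:=1+\sum_{i=1}^{b-1}E_{i,i+1}\in\M_b,\qquad
g_2:=\Big(1+\sum_{i=1}^{a-1}E_{i,i+1}+pE_{a,1}\Big)^{-1}\in\M_a.
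\end{displaymath}
The module of columns of length $b$ is isomorphic to $\Z_p[v]/(v^b)$,
with $g_1$ acting as $1+v$. The module of rows of length $a$ is
isomorphic to $\cO$, with $g_2^{-1}$ acting on the right as $1+u$.
Taking the tensor product, we identify the module of $b\times a$
matrices with $R$. The map $B\mapsto g_1Bg_2^{-1}$ then becomes
multiplication by $1+w$. Consequently, the element and the subgroup
\begin{displaymath}
g:=\begin{pmatrix}g_1&0\\0&g_2\end{pmatrix},\qquad
K:=\left\{\begin{pmatrix}1&B\\0&1\end{pmatrix}\right\}
\end{displaymath}
of $P_{a+b}(m)$ satisfy the assumptions of Proposition~\ref{propirr}.
So $P_{a+b}(m)$ is irregular. Together with \eqref{eqclass}, this yields
\begin{displaymath}
\lfloor p/m\rfloor\leq\nu(p,m)\leq\lceil p/m\rceil+m-1,
\end{displaymath}
and the theorem follows.\qed

\begin{corollary}\label{corsize}
\begin{enumerate}[$($a$)$]
\item\label{corsize.1} For $\rho:=\max(p/m,\sqrt{p})$ we have
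$\rho-1<\nu(p,m)<2\rho+1$.
\item\label{corsize.2} Put $k:=\lfloor p/n\rfloor$ and assume that
$(k+2)^2\leq n$. Then $P_n(m)$ is regular for $m\leq k$ and irregular
for $m\geq k+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bound in claim \eqref{corsize.1} follows from \eqref{eqclass} and
from regularity of $P_n(m)$ for $n^2<p$, proved in \cite{Ko2}.
For $m\leq\sqrt{p}$ the upper bound follows from Theorem~\ref{tmain}.
For $m>\sqrt{p}$ we have
$\nu(p,m)\leq\nu(p,\lceil\sqrt{p}\,\rceil)<2\sqrt{p}+1$.
Claim \eqref{corsize.2} follows from \eqref{eqclass} and
Theorem~\ref{tmain}, as $(k+2)(n-k-2)\geq (k+1)n>p$.
\end{proof}

\section{Exact answers for small $m$}\label{s4}

Throughout this section we assume that $n\geq 2$.

\subsection{Some combinatorics of words}\label{s4.1}

By a {\em Lie polynomial} we mean an element of the Lie subalgebra
generated by $X$ and $Y$ in the free associative algebra
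$\F_p\langle X,Y\rangle$. We write $(Q,W)$ for the coefficient of
a word $W$ in a polynomial $Q$. A nonempty word $W$ will be called
{\em missing} if $(Q,W)=0$ for all Lie polynomials $Q$. Words of length one
are not missing. Reversal of words multiplies a homogeneous Lie polynomial of
degree $d$ by $(-1)^{d-1}$, so the reversal of a missing word is missing.

Over $\Z$, and with no restriction on the length, the next statement is
the theorem of Duchamp and Thibon \cite{DT}, see also \cite{Mi}.
As we need it over $\F_p$, we include a proof.

\begin{lemma}\label{lemword}
A missing word of length $d\leq p$ which contains both letters is a
palindrome of even length.
\end{lemma}

\begin{proof}
We use induction on $d$. Swapping the letters if necessary, write the word
as $W=X^kW_0X^l$, where $k+l>0$ and $W_0$ begins and ends with $Y$.
By reversal, we may assume that $k\leq l$. For any Lie polynomial $Q$ we have
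\begin{displaymath}
\big((\ad X)^{k+l}Q,\,W\big)=(-1)^l\binom{k+l}{l}(Q,W_0).
\end{displaymath}
As $k+l<p$, the word $W_0$ is missing. By induction, $W_0$ is either
a palindrome of even length or $Y^j$ with $j\geq 2$.

{\em Case~1.} Assume that $k<l$. Write $W_0=YW_1$. The first $k$ and
the last $k+1$ letters of $W$ are equal to $X$, and hence
\begin{displaymath}
\big((\ad X)^k[Y,Q],\,W\big)=(Q,W_1X^l).
\end{displaymath}
So $W_1X^l$ is missing. It contains both letters, and thus is a
palindrome of even length. In particular, $W_1$ begins with $X$.
Then $W_0$ is not a power of $Y$, so it is also a palindrome of even length.
Hence $Y$ occurs an even number of times in both $W_0$ and $W_1X^l$.
This is impossible, as these two numbers differ by one.

{\em Case~2.} Assume that $k=l$. Then $W$ is a palindrome, and we only have
to exclude the case $W=X^kY^jX^k$ with $k\geq 1$ and odd $j$.
In this case $p\geq d>2$. Put $W_2:=X^{k-1}Y^jX^k$. Since $W_2$ has even length,
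\begin{displaymath}
([X,Q],W)=(Q,W_2)-(Q,X^kY^jX^{k-1})=2(Q,W_2).
\end{displaymath}
So $W_2$ is missing. But it contains both letters and is not a palindrome,
which contradicts the inductive assumption.
\end{proof}

Regard $X$ and $Y$ as the coordinate functions on $\F_p^2$. Then
a homogeneous polynomial $Q$ of degree $d$ defines a multilinear
form $Q\langle v_1,\dots,v_d\rangle$ on $\F_p^2$, where the word
$Z_1\cdots Z_d$ gives the form $Z_1(v_1)\cdots Z_d(v_d)$.

\begin{corollary}\label{corword}
Let $d\leq p$ be odd, and let $v_1,\dots,v_d\in\F_p^2$ be nonzero vectors
which are not all proportional. Then there is a Lie monomial $Q$ of
degree $d$ such that $Q\langle v_1,\dots,v_d\rangle\neq 0$.
\end{corollary}

\begin{proof}
It suffices to find a Lie polynomial with this property. The space of Lie
polynomials of degree $d$ is invariant under linear changes of
variables, so we may assume that $Y(v_1)=0$. Let $W$ be the word
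whose $i$-th letter is $X$ if $Y(v_i)=0$, and $Y$ otherwise. Then
$W\langle v_1,\dots,v_d\rangle\neq 0$. Any other word of length $d$ with
the same number of letters $Y$ has a $Y$ in a position where $W$ has an $X$,
and hence vanishes on $v_1,\dots,v_d$. The word $W$ contains both letters and
has odd length. By Lemma~\ref{lemword}, it occurs in some Lie monomial,
and this monomial has the required property.
\end{proof}

\subsection{Regular groups of class $p$}\label{s4.2}

\begin{proposition}\label{propreg}
If $m\geq 3$ and $p=mn-1$, then $P_n(m)$ is regular.
\end{proposition}

\begin{proof}
Modulo $p^m$, the module $J_{mn-1}$ is spanned by $p^{m-1}E_{1,n}$.
Hence the image $C$ of $1+J_p$ in $P_n(m)$ has order $p$. Let
$x,y\in J_1$, and let $g$ and $h$ be the images of $1+x$ and $1+y$ in $P_n(m)$.
Put $H:=\langle g,h\rangle$. By Lemma~\ref{lemcp}, we have $c_p(g,h)\in C$.
To verify \eqref{eqreg}, we assume that $c_p(g,h)\neq 1$ and show that
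$C\subset\mho(H')$.

The elements $\epsilon_i:=E_{i,i+1}$, $i<n$, and $\epsilon_n:=pE_{n,1}$
give an $\F_p$-basis of $J_1/J_2$. Let $x_i$ and $y_i$ be the coordinates
of $x$ and $y$ in this basis. Put $v_i:=(x_i,y_i)$, with indices taken
modulo $n$. A product $\epsilon_{i_1}\cdots\epsilon_{i_d}$ has nonzero
first row only if $i_j\equiv j\pmod n$ for all $j$. For $d=kn-1$ this
product equals $p^{k-1}E_{1,n}$. Further, the $(1,n)$-entry of any element of
$J_{kn}$ is divisible by $p^k$. Hence, for every homogeneous integral
polynomial $Q$ of degree $kn-1$,
\begin{equation}\label{eqcorner}
Q(x,y)_{1,n}\equiv p^{k-1}\,Q\langle v_1,\dots,v_{kn-1}\rangle\pmod{p^k}.
\end{equation}

By Lemma~\ref{lemcp} and \eqref{eqcorner} for $k=m$, our assumption means
that
\begin{displaymath}
\prod_{i=1}^px_i+\prod_{i=1}^py_i-\prod_{i=1}^p(x_i+y_i)\neq 0.
\end{displaymath}
So all $v_i$ are nonzero. They are not all proportional, since
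$\alpha^p+\beta^p=(\alpha+\beta)^p$ in $\F_p$. By Corollary~\ref{corword},
there is a Lie monomial $Q$ of degree $2n-1$ such that
$Q\langle v_1,\dots,v_{2n-1}\rangle\neq 0$. Let $1+z$ be the corresponding
iterated group commutator of $1+x$ and $1+y$. Its image lies in $H'$.
By \eqref{eqcomm} and \eqref{eqcorner}, we have $z\in J_{2n-1}$ and
$\mathrm{val}(z_{1,n})=1$.

Since $p$ is odd, for $d\geq n$ and $t\in J_d$ the binomial formula gives
$(1+t)^p\equiv 1+pt$ modulo $J_{d+n+1}$. Iterating this, we get
\begin{displaymath}
(1+z)^{p^{m-2}}\equiv 1+p^{m-2}z\pmod{J_{mn}}.
\end{displaymath}
The image of this element generates $C$. As $m\geq 3$, it belongs to $\mho(H')$.
\end{proof}

\subsection{Proof of Theorem~\ref{tsmall}}\label{s4.3}

It remains to construct irregular subgroups. Case \eqref{c2} of the next
proposition is known from \cite{Ko1}, and case \eqref{c3} with $s=n-2$
is proved in \cite{KL}. The idea of testing regularity on a regular
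unipotent matrix and an elementary matrix of level $p$ also goes back to these
papers. We detect irregularity of such a pair using a single linear form.

\begin{proposition}\label{propsmall}
Let $p=(m-1)n+s$, where $s\geq 1$. Then $P_n(m)$ is irregular in each of
the following cases:
\begin{enumerate}[$($i$)$]
\item\label{c2} $m=2$ and $s\leq n-1$;
\item\label{c3} $m=3$ and $s\leq n-2$;
\item\label{c4} $m=4$, $s\leq n-2$ and $s$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e:=\sum_{i<n}E_{i,i+1}$ and $f:=E_{n,1}$. As $p>n$, both $g:=\exp(e)$
and $h:=1+pf$ belong to $1+J_1$. Let $K$ be the normal closure of $h$
in $\langle g,h\rangle$. It contains $\langle g,h\rangle'$. By \eqref{eqreg},
it suffices to show that $c:=c_p(g,h)$ is not congruent modulo $p^m$ to an
element of $\mho(K)$.

We have $(g-1)^p=(h-1)^p=0$ and $(e+pf)^n=p$. So Lemma~\ref{lemcp} gives
$c\equiv 1-p^{m-1}(e+pf)^s$ modulo $J_{p+1}$. In particular,
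\begin{equation}\label{eqc}
c_{i,i+s}\equiv -p^{m-1}\pmod{p^m},\qquad 1\leq i\leq n-s.
\end{equation}
As $K\subset 1+p\M_n$, we have $\mho(K)\subset 1+p^2\M_n$.
This settles case \eqref{c2}.

In the remaining cases we have $p>2n\geq 6$. Put $f_j:=(\ad e)^jf$ and let
$V$ be the $\Z_p$-span of all $f_j$, $j\geq 0$. We have $f_j=0$ for $j>2n-2$,
and hence $g^ifg^{-i}=\sum_j i^jf_j/j!$ lies in $V$ for all $i\in\Z$.
Thus every $k\in K$ is a product $\prod_l(1+py_l)$, where $y_l\in V$ and
$y_l^2=0$. Put
\begin{displaymath}
\sigma:=\sum_ly_l\in V,\qquad
\kappa:=\frac12\sum_{l<l'}[y_l,y_{l'}]\in[V,V].
\end{displaymath}
Then $k\equiv 1+p\sigma+p^2(\sigma^2/2+\kappa)$ modulo $p^3$. Therefore,
modulo $p^4$,
\begin{equation}\label{eqpower}
k^p\equiv 1+p^2\sigma+p^3\Big(\frac{\sigma^2}{2}+\kappa\Big)
+\frac{p-1}{2}\,p^3\sigma^2\equiv 1+p^2\sigma+p^3\kappa.
\end{equation}
It follows that $\mho(K)\subset 1+p^2V+p^3[V,V]+p^4\M_n$.

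Call the set of positions $(i,i+r)$ the $r$-th diagonal. The matrix $f_j$
is supported on the diagonal with number $j-n+1$, and
\begin{displaymath}
(f_{n-1+s})_{i,i+s}=(-1)^{i+s-1}\binom{n-1+s}{i+s-1}.
\end{displaymath}
Hence the linear form
\begin{displaymath}
\psi(z):=(n-1)\,z_{1,s+1}+(s+1)\,z_{2,s+2}
\end{displaymath}
vanishes on $V$. It also vanishes on the identity matrix, so
$\psi(\mho(K))\subset p^3\Z_p$. On the other hand, \eqref{eqc} gives
$\psi(c)\equiv-(n+s)p^{m-1}$ modulo $p^m$, and $0<n+s<p$.
This settles case \eqref{c3}.

In case \eqref{c4}, consider the anti-automorphism $\tau$ of $\M_n$ given by
$\tau(E_{i,j})=E_{n+1-j,n+1-i}$. It preserves each diagonal and fixes $e$
and $f$. Hence
\begin{displaymath}
\tau(f_j)=(-1)^jf_j,\qquad \tau([f_j,f_l])=(-1)^{j+l+1}[f_j,f_l].
\end{displaymath}
The matrix $[f_j,f_l]$ is supported on the diagonal with number $j+l-2n+2$.
If this number equals $s$, then $j+l$ is even and $\tau$ changes the sign
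of $[f_j,f_l]$. So the form $\psi':=\psi+\psi\circ\tau$ vanishes
on both $V$ and $[V,V]$, and $\psi'(\mho(K))\subset p^4\Z_p$.
But $\psi'(c)\equiv-2(n+s)p^3\not\equiv 0$ modulo $p^4$ by \eqref{eqc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tsmall}]
Claim \eqref{tsmall.1} follows from \eqref{eqclass} and
Proposition~\ref{propreg}. It gives sufficiency in the other two claims.

Let $p\leq 3n-2$. If $p>2n$, then $P_n(3)$ is irregular by
Proposition~\ref{propsmall}\eqref{c3}. If $n<p<2n$, then $P_n(2)$ is irregular
by Proposition~\ref{propsmall}\eqref{c2}. If $2<p\leq n$, the same statement
applies to $P_{p-1}(2)$. If $p=2$, then $P_2(2)$ is a nonabelian $2$-group.
In all cases $P_n(3)$ is irregular, which proves claim \eqref{tsmall.2}.

Let $n$ be odd and $p\leq 4n-2$. The numbers $3n-1$ and $3n$ are not prime.
So either $p\leq 3n-2$ and claim \eqref{tsmall.2} applies, or
$p=3n+s$ with $1\leq s\leq n-2$. In the latter case $s$ is even, and
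Proposition~\ref{propsmall}\eqref{c4} applies. This proves claim \eqref{tsmall.3}.
\end{proof}

\begin{corollary}\label{cornu}
For every $p$ we have $\nu(p,3)=\lfloor(p+1)/3\rfloor$. The difference
$\nu(p,4)-\lfloor(p+1)/4\rfloor$ equals $0$ or $1$, and it equals $0$
if $p\equiv\pm1\pmod 8$.
\end{corollary}

\begin{proof}
The first formula restates Theorem~\ref{tsmall}\eqref{tsmall.2}.
Put $k:=\lfloor(p+1)/4\rfloor$. By Theorem~\ref{tsmall}, we have
$\nu(p,4)\geq k$, and $P_n(4)$ is irregular for every odd $n>\max(k,1)$.
For $p\geq 3$ we have $k\geq 1$ and one of $k+1$, $k+2$ is odd.
If $p\equiv\pm1\pmod 8$, it is $k+1$. For $p=2$ we have $\nu(2,4)=1$.
\end{proof}

\begin{remark}
For $p=10009$ and $m=10$, the earlier results quoted in Section~\ref{s1} give
$1000\leq\nu(p,m)\leq 3336$. Theorems~\ref{tmain} and \ref{tsmall} give
$1001\leq\nu(p,m)\leq 1010$.
\end{remark}

\begin{problem}
Fix $m\geq 5$. Is it true that, for all sufficiently large $n$, the group
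$P_n(m)$ is irregular only if $p\leq m(n-m)$?
\end{problem}

\section{Symplectic and orthogonal groups}\label{s5}

Let $p$ be odd, and let $G_N$ be either $\mathrm{Sp}_N$ (with $N$ even)
or the split group $\mathrm{O}_N$. We define $G_N$ by the antidiagonal Gram
matrix with entries $1,\dots,1,-1,\dots,-1$ in the first case and
$1,\dots,1$ in the second. Then
\begin{displaymath}
S_N(m):=G_N(\Z/p^m\Z)\cap P_N(m)
\end{displaymath}
is a Sylow $p$-subgroup of $G_N(\Z/p^m\Z)$.

\begin{theorem}\label{tclass}
The group $S_N(m)$ is regular if $p\geq mN$, and irregular if
$p\leq m(N-2m-2)$.
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eqclass}. To prove the second, put
$b:=m$ and let $a$ be the least positive even integer with $ab\geq p$.
Then $a\leq p+1$, and hence $p\nmid a$. Put $r:=a$ in the symplectic case
and $r:=a+1$ in the orthogonal case. Our assumption gives $a\leq N-2b-1$,
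so $r+2b\leq N$. The form defining $G_{r+2b}$ is an orthogonal summand of the
form defining $G_N$. Hence we may replace $N$ by $r+2b$.

Consider the element
\begin{displaymath}
x:=\sum_{i\leq r/2}E_{i,i+1}-\sum_{r/2<i<r}E_{i,i+1}+px_0
\end{displaymath}
of $J_1\subset\M_r$, where $x_0=E_{r,1}$ in the symplectic case and
$x_0=E_{r-1,1}-E_{r,2}$ in the orthogonal case. It belongs to the Lie algebra
of $G_r$. Its characteristic polynomial is $T^a\pm p$ in the first case and
$T(T^a\pm 2p)$ in the second. Let $\xi$ be a root of the Eisenstein factor
of degree $a$, and put $\cO:=\Z_p[\xi]$. Project the module $\Z_p^r$ of rows
to the summand of $\Q_p^r$ which corresponds to this factor. The image is a
lattice of rank one over the discrete valuation ring $\cO$. We obtain a
surjection $\Z_p^r\to\cO$ under which $x$ acts as $\xi$.

The Cayley transform $g_2:=(1-x)(1+x)^{-1}$ lies in
$G_r(\Z_p)\cap(1+J_1)$. Its inverse acts on $\cO$ as $1+u$, where
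$u:=2\xi/(1-\xi)$ is a uniformizer. Let $g_1\in\M_b$ be as in
Subsection~\ref{s3.2}. There is a unique $g_3\in\M_b$ such that
$g:=\mathrm{diag}(g_1,g_2,g_3)$ preserves the form. The matrix $g_3$ is
upper unitriangular, so $g$ defines an element of $S_N(m)$.

Let $K$ be the group of all block upper unitriangular matrices in $S_N(m)$
with blocks of sizes $b,r,b$. Taking the block $B$ in position $(1,2)$ gives
a homomorphism from $K$ to the additive group of $b\times r$ matrices.
This homomorphism is surjective. Indeed, any $B$ is the $(1,2)$-block of an
element $z$ of the Lie algebra supported in positions $(1,2)$ and $(2,3)$,
and $1+z+z^2/2\in K$. Conjugation by $g$ sends $B$ to $g_1Bg_2^{-1}$.
Composing with the map induced by $\Z_p^r\to\cO$, we get a surjection
$K\to R/p^mR$ under which $g$ acts as $1+w$.
Now Proposition~\ref{propirr} shows that $S_N(m)$ is irregular.
\end{proof}

\end{document}
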